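\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\Fl}{\mathcal Fl}
\newcommand{\Orb}{\mathbb O}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sw}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Rank Equations for Conormal Varieties of Schubert Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give explicit minors generating the prime ideal of the conormal variety of a covexillary matrix Schubert variety. This corrects and strengthens a set-theoretic criterion of Singh. We extend the result, together with the irreducibility of the characteristic cycle, from permutations avoiding $3412$ to permutations avoiding $4123$ or $2341$. We then show that these three patterns and their subpatterns are the only ones whose avoidance guarantees that rank conditions define the conormal variety. Along the way we prove that Melnikov's ideals for Borel orbit closures of square-zero upper triangular matrices are prime.
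\end{abstract}

\maketitle

The conormal varieties of Schubert varieties govern the components of the Steinberg variety and the characteristic cycles of IC sheaves on the flag variety. They are defined as closures, and their equations are known in few cases. Strickland \cite{St} treated determinantal varieties. Singh proposed rank conditions for Grassmannian Schubert varieties \cite{Si1} and, by means of an open embedding, for covexillary ones \cite{Si2}, leaving open whether the equations are reduced. Here we find the prime ideal in the covexillary case, and we determine exactly which patterns can take the place of $3412$.

We work over $\C$. Let $\g$ be the space of $n\times n$ matrices, $G=GL_n$, $B\subset G$ the upper triangular subgroup, and $\n$ the strictly upper triangular matrices. Let $E_\bullet$ be the standard flag of $E=\C^n$ and $\Fl$ the flag variety. For a partial permutation matrix $w$, put $\g_w=\overline{BwB}\subset\g$. For $w\in S_n$, with $we_i=e_{w(i)}$, put $G_w=\g_w\cap G$ and $\Fl_w=\overline{BwE_\bullet}$. We write $N^*X$ for the conormal variety of $X$, and use the trace form to identify
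\[
T^*\g=\g\times\g,\qquad T^*\Fl=\{(F_\bullet,z)\mid zF_i\subset F_{i-1}\ \forall\,i\}.
\]
We denote by $x\sw pq$ the submatrix of $x$ in the rows $>p$ and the columns $\le q$. As an equation, ``$\rk\le r$'' means the vanishing of all minors of size $r+1$.

A \emph{chain} is a sequence $(0,0)=(p_0,q_0),\dots,(p_m,q_m)=(n,n)$ of distinct lattice points, weakly increasing in both coordinates. We call $w$ \emph{covexillary} if it has a \emph{defining chain}, that is, a chain for which
\[
\g_w=\{x\mid \rk x\sw{p_i}{q_i}\le r_i\ \forall\,i\},\qquad r_i=\rk w\sw{p_i}{q_i}.
\]
For a permutation this means avoiding $3412$, and the essential set provides the chain \cite{Fu}. Given a chain and integers $r_i$, set $a_i=q_i-r_i$, $c_i=p_i+r_i$, and
\begin{equation}\label{rho}
\rho_{ij}=\min_{j<h\le i}\big\{(a_{h-1}-a_j)+(c_i-c_h)\big\},\qquad 0\le j<i\le m.
\end{equation}
As in \cite{Si2}, let $M(i,j)$ be the submatrix of
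\[
M=\begin{pmatrix}yx&y\\xyx&xy\end{pmatrix}
\]
in the rows $(q_j,n]\cup(n+p_j,2n]$ and the columns $(0,q_i]\cup(n,n+p_i]$.

\begin{theorem}\label{mainCov}
Let $w$ be a covexillary partial permutation with a defining chain. The prime ideal of $N^*\g_w$ is generated by the equations
\begin{equation}\label{eqs}
\rk x\sw{p_i}{q_i}\le r_i,\qquad \rk M(i,j)\le\rho_{ij}\qquad(0\le j<i\le m).
\end{equation}
If $w\in S_n$, then $N^*\Fl_w$ is the subscheme of $T^*\Fl$ defined by $\rk(F_{q_i}\to E/E_{p_i})\le r_i$ and
\[
\rk\Big(\begin{pmatrix}z&z\\z&z\end{pmatrix}:F_{q_i}\oplus E_{p_i}\to E/F_{q_j}\oplus E/E_{p_j}\Big)\le\rho_{ij}.
\]
\end{theorem}

The last rank is the number $\dim(z(F_{q_i}+E_{p_i})/(F_{q_j}\cap E_{p_j}))$ of \cite{Si2}. The bounds stated there are the terms $h=i$ and $h=j+1$ of \eqref{rho}. The other terms cannot be omitted, even set-theoretically, see Example~\ref{correction}.

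Our second result goes beyond covexillary permutations. It rests on the observation that the dual variety of $\g_w$ is covexillary when $w$ avoids $4123$.

\begin{theorem}\label{mainDual}
Let $w\in S_n$ avoid $4123$. Let $(p_i,q_i)_{0\le i\le 2n}$ be the chain with unit steps in which $p$ increases from $k-1$ to $k$ at $q=\max\{w(1),\dots,w(k)\}$. Let $r_i$ be the rank of $y\sw{p_i}{q_i}$ for general $y$ in
\[
L_w=\operatorname{span}\{e_{k,w(l)}\mid k<l,\ w(k)<w(l)\}.
\]
The prime ideal of $N^*\g_w$ is generated by the equations \eqref{eqs} with $x$ and $y$ interchanged. The variety $N^*\Fl_w$ is the subscheme of $T^*\Fl$ defined by $\rk(z:E_{q_i}\to E/F_{p_i})\le r_i$ and
\[
\rk\Big(\begin{pmatrix}z&1\\z^2&z\end{pmatrix}:E_{q_i}\oplus F_{p_i}\to E/E_{q_j}\oplus E/F_{p_j}\Big)\le\rho_{ij}.
\]
If instead $w$ avoids $2341$, this description of $N^*\Fl_w$ holds with the integers attached to $w^{-1}$ and with $E_\bullet$, $F_\bullet$ interchanged.
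\end{theorem}

One would like such a theorem for every permutation, perhaps with more elaborate matrices. Call a \emph{rank condition} on $T^*G=G\times\g$ any inequality $\rk\Psi\le r$, where $\Psi$ is a block matrix whose blocks are noncommutative polynomials in $x$, $x^{-1}$, $y$ and constant diagonal matrices. Even these conditions do not suffice in general, and our list of patterns is complete.

\begin{theorem}\label{mainSharp}
For a permutation $\sigma$, the following are equivalent.
\begin{enumerate}
\item[(a)] The pattern $\sigma$ is contained in $2341$, $3412$ or $4123$.
\item[(b)] For every $w$ avoiding $\sigma$, rank conditions generate the ideal of $N^*G_w$.
\item[(c)] For every $w$ avoiding $\sigma$, rank conditions define $N^*G_w$ as a set.
\item[(d)] For every $w$ avoiding $\sigma$, the IC sheaf of $\Fl_w$ has irreducible characteristic cycle.
\end{enumerate}
\end{theorem}

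Statement (d) for $\sigma=3412$ is due to Singh \cite{Si2}, and the implication (d)$\Rightarrow$(a) uses the reducible cycles of \cite{KSa,VW}. We do not classify the individual permutations for which rank conditions suffice.

To prove Theorem~\ref{mainCov}, we embed $N^*\g_w\times G$ as an open subset of a Borel orbit closure of square-zero $3n\times3n$ matrices. A \emph{link pattern} is a set $\pi$ of disjoint pairs $(i,j)$, called arcs, with $1\le i<j\le N$. Let $X_\pi=\sum_{(i,j)\in\pi}e_{ij}$, and let $Y_\pi$ be the closure of its orbit under conjugation by upper triangular matrices. Let $r_\pi(a,b)=\rk X_\pi\sw ab$ be the number of arcs contained in $(a,b]$, and let $J_\pi\subset\C[\mathfrak{gl}_N]$ be the ideal generated by the equations
\[
X^2=0,\qquad \rk X\sw ab\le r_\pi(a,b)\quad(0\le a<b\le N).
\]

\begin{theorem}\label{mainPrime}
The ideal $J_\pi$ is the prime ideal of $Y_\pi$.
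\end{theorem}

Melnikov proved that the zero set of $J_\pi$ is $Y_\pi$, and asked whether the ideal is radical \cite[\S\S1.7--1.8]{Me}. Rothbach \cite{Ro} obtained generically reduced equations. Bender and Perrin \cite{BP} proved that $Y_\pi$ is normal and has a rational resolution.

\section{Borel Orbits of Square-Zero Matrices}
In this section $B$ denotes the upper triangular subgroup of $GL_N$, acting by conjugation. We first show that, within a conjugacy class, a $B$-orbit closure is defined as a scheme by linear combinations of minors. We then show that these combinations lie in $J_\pi$.

\subsection{Orbits}\label{orbits}
Let $\Orb=\Orb_d$ be the conjugacy class of square-zero matrices of rank $d$. On the open set $\rk X\ge d$, the equations $X^2=0$, $\rk X\le d$ parametrize flags $U\subset U'$ with $\dim U=\operatorname{codim}U'=d$, together with an isomorphism $\C^N/U'\to U$. This scheme is smooth, so it is $\Orb$.

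Applying the Bruhat decomposition to the flag, and then to the isomorphism, we see that each $B$-orbit in $\Orb$ contains a matrix $X_\pi=\sum_{(i,j)\in\pi}e_{ij}$. Here $\pi$ is a set of $d$ ordered pairs with $2d$ distinct entries. It is a link pattern exactly when the orbit is upper triangular.

\subsection{Linear relations among minors}
For sequences $I,J$ of equal length, let $[I|J]_X$ be the minor of $X$ with rows $I$ and columns $J$. The minors of size $s$ span the $GL_N$-module $V_s=\operatorname{End}(\bigwedge^s\C^N)^*$. For a $B$-orbit closure $Y$ in $\Orb$, let $W_s(Y)\subset V_s$ consist of the elements vanishing on $Y$, and put $W(Y)=\bigoplus_{s=1}^dW_s(Y)$.

Given a minimal parabolic subgroup $P\supsetneq B$ and a $B$-module $W$, we write $H^i(W)$ for the cohomology of the bundle $P\times^BW$ on $P/B\cong\mathbb P^1$.

\begin{lemma}\label{vanish}
We have $H^0(W(Y))=W(PY)$ and $H^1(W(Y))=0$.
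\end{lemma}
\begin{proof}
The bundle $P\times^BV_s$ is trivial. Hence $H^0(W)=\bigcap_{p\in P}pW$ for any $B$-submodule $W\subset V_s$, which gives the first assertion.

Let $\mathcal F\subset\mathbb P(V_s^*)$ be the variety of flags $U\subset U'$ with $\dim U=\operatorname{codim}U'=s$, embedded by $\bigwedge^sU\otimes\bigwedge^s(\C^N/U')^*$. Let $\mathcal L$ be the hyperplane bundle. For a union $\Sigma\subset\mathcal F$ of Schubert varieties, let $W(\Sigma)\subset V_s$ be the space of linear forms vanishing on $\Sigma$. Write $Y=\overline{B\cdot X_\pi}$. The endomorphism $\bigwedge^sX_\pi$ is a sum of weight vectors indexed by the $s$-subsets of $\pi$. These vectors have distinct weights, and each represents a point of $\mathcal F$. Together they generate the same $B$-module as their sum. Thus $W_s(Y)=W(\Sigma)$ for some $\Sigma$, and it suffices to prove that $H^1(W(\Sigma))=0$ for all $\Sigma$.

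We use the following facts \cite[Chapters 2 and 3]{BK}: Schubert varieties are normal, the intersection of two unions of Schubert varieties is reduced, and $H^0(\mathcal F,\mathcal L)\to H^0(\Sigma,\mathcal L)$ is onto. Since $H^0(\mathcal F,\mathcal L)$ is irreducible, we get $V_s/W(\Sigma)=H^0(\Sigma,\mathcal L)$.

If $\Sigma$ is irreducible, then $P\times^B\Sigma\to P\Sigma$ is birational or a $\mathbb P^1$-bundle. Hence $H^0(V_s/W(\Sigma))=H^0(P\Sigma,\mathcal L)$. The space $H^0(V_s)=V_s$ maps onto this, and $H^1(V_s)=0$, so $H^1(W(\Sigma))=0$.

For two unions $\Sigma,\Sigma'$, the sequence
\begin{equation}\label{MV}
0\to W(\Sigma\cup\Sigma')\to W(\Sigma)\oplus W(\Sigma')\to W(\Sigma\cap\Sigma')\to0
\end{equation}
is exact. Indeed, if $\lambda\in W(\Sigma\cap\Sigma')$, then $\lambda|_\Sigma$ glues with the zero section on $\Sigma'$, and the result extends to an element of $V_s$. Each $P$-orbit in $\mathcal F$ contains a unique relatively closed $B$-orbit, so $P(\Sigma\cap\Sigma')=P\Sigma\cap P\Sigma'$. Applying $H^0$ to \eqref{MV} therefore gives the same sequence for $P\Sigma,P\Sigma'$, which is exact. It follows that $H^1(W(\Sigma\cup\Sigma'))$ embeds in $H^1(W(\Sigma))\oplus H^1(W(\Sigma'))$, and we conclude by induction on the number of components.
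\end{proof}

The next proof is a variant of the usual induction along minimal parabolic subgroups, as used for instance in \cite{Br}.

\begin{prop}\label{local}
The ideal sheaf $\mathcal I_Y$ of $Y$ in $\Orb$ is generated by $W(Y)$.
\end{prop}
\begin{proof}
Let $\mathcal J_Y$ be the ideal sheaf generated by $W(Y)$, and let $\mathcal Q_Y=\mathcal I_Y/\mathcal J_Y$. The bottom-left minors of sizes $1,\dots,d$ are $B$-semi-invariant. They are all nonzero at $X_\pi$ precisely when $\pi=\{(N+1-i,i)\mid i\le d\}$, so this $\pi$ gives the open orbit. If $Y\ne\Orb$, one of these minors therefore lies in $W(Y)$. Hence no $\mathcal Q_Y$ has support $\Orb$.

Suppose some $\mathcal Q_Y$ is nonzero. Among all $Y$ and all irreducible components $S$ of $\operatorname{Supp}\mathcal Q_Y$, choose a pair with $\dim S$ maximal. Since $S$ is $B$-stable and $S\neq\Orb$, some minimal parabolic $P$ satisfies $\dim PS=\dim S+1$.

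Let $\phi:P\times^B\Orb\cong P/B\times\Orb\to\Orb$ be the action map, and let a tilde denote the sheaf on $P\times^B\Orb$ induced by a $B$-equivariant sheaf on $\Orb$. The sheaf $\widetilde{\mathcal J}_Y$ is a quotient of the pull-back of $P\times^BW(Y)$. As $R^1\phi_*$ is right exact, Lemma~\ref{vanish} gives $R^1\phi_*\widetilde{\mathcal J}_Y=0$. It also gives $\phi_*\widetilde{\mathcal J}_Y\supset\mathcal J_{PY}$. Moreover $\phi_*\widetilde{\mathcal I}_Y=\mathcal I_{PY}$, because $P\times^BY$ is reduced with image $PY$. Thus $\phi_*\widetilde{\mathcal Q}_Y$ is a quotient of $\mathcal Q_{PY}$.

The support of $\widetilde{\mathcal Q}_Y$ has dimension $\dim PS$, and its image contains $PS$. It is therefore finite and nonempty over the generic point of $PS$, and $\phi_*\widetilde{\mathcal Q}_Y$ is nonzero there. So $PS\subset\operatorname{Supp}\mathcal Q_{PY}$, contradicting the choice of $S$.
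\end{proof}

\subsection{Cup polynomials}
Fix $\Omega\subset\{1,\dots,N\}$ and variables $\xi_k$, $k\in\Omega$. A \emph{cup diagram} $\kappa$ is a set of disjoint, noncrossing pairs $k<l$ in $\Omega$, called cups, such that no unpaired element of $\Omega$ lies between the ends of a cup. It is determined by its set of left ends. Put $f_\kappa=\prod_{(k,l)\in\kappa}(\xi_k-\xi_l)$. For $a<b$, let $\deg_{a,b}f$ be the degree in $t$ of a polynomial $f$ after the substitution
\begin{equation}\label{subst}
\xi_k\mapsto\xi_k+t\quad(k\le a),\qquad\xi_k\mapsto t\xi_k\quad(a<k\le b),\qquad\xi_k\mapsto\xi_k\quad(k>b).
\end{equation}

\begin{lemma}\label{cups}
Let $R$ be a $\C$-algebra. Let $f\in R[\xi]$ be homogeneous of degree $e$, of degree at most one in each variable, and invariant under simultaneous translation of the variables. Then $f=\sum\gamma_\kappa f_\kappa$, summed over the diagrams with $e$ cups, for unique $\gamma_\kappa\in R$. If $\gamma_\kappa\neq0$, then for all $a<b$,
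\[
\#\{(k,l)\in\kappa\mid k\le b,\ l>a\}\le\deg_{a,b}f.
\]
\end{lemma}
\begin{proof}
The first assertion is the classical noncrossing basis of the highest weight vectors in the $\mathfrak{sl}_2$-module $(\C^2)^{\otimes\Omega}$. The left side of the inequality is $\deg_{a,b}f_\kappa$. So it suffices to show that the leading coefficients in $t$ of the $f_\kappa$, after \eqref{subst}, are linearly independent.

Say that a cup $(k,l)$ is \emph{outgoing} if $k\le a<l$. It then contributes a factor $1-\xi_l$ or $1$ to the leading coefficient. Any other cup contributes $\xi_k-\xi_l$ or $\xi_k$. Give $\xi_k$ the weight $k$. The leading coefficient has a unique monomial of lowest weight, namely the product of the $\xi_k$ over the left ends of the cups that are not outgoing. This monomial determines the cups inside $(0,a]$ and, since $e$ is fixed, the number of outgoing cups. The left ends of the outgoing cups are the largest elements of $\Omega\cap(0,a]$ not used by the cups inside $(0,a]$. Thus the monomial determines $\kappa$, and the independence follows.
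\end{proof}

\subsection{The ideal of an orbit closure}
Let $\pi$ be a link pattern with $d$ arcs, $R=\C[\mathfrak{gl}_N]/J_\pi$, and $X$ the tautological matrix over $R$. The conditions with $b=a+1$ make $X$ strictly upper triangular. Given $a<b$, we write $X=(X_{ij})_{1\le i,j\le3}$ in blocks along $(0,a]$, $(a,b]$, $(b,N]$. Then $X^2=0$ says that $X_{ii}^2=0$ and
\begin{equation}\label{square}
\begin{gathered}
X_{12}X_{22}=-X_{11}X_{12},\qquad X_{22}X_{23}=-X_{23}X_{33},\\
X_{12}X_{23}=-X_{11}X_{13}-X_{13}X_{33}.
\end{gathered}
\end{equation}

\begin{prop}\label{linear}
We have $W(Y_\pi\cap\Orb_d)\subset J_\pi$.
\end{prop}
\begin{proof}
It suffices to treat a weight vector $\lambda\in V_s$ vanishing on $Y_\pi$. It has the form $\lambda=\sum_K\lambda_K[AK|CK]$. Here $A,C$ are disjoint sets of equal size, $K$ runs over the subsets of size $e=s-|A|$ of the complement $\Omega$ of $A\cup C$, and $AK$ lists $A$ followed by $K$. Put $\xi^K=\prod_{k\in K}\xi_k$ and
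\[
f_X=\sum_{|K|=e}\xi^K[AK|CK]_X.
\]
Regard $\lambda$ also as the linear functional $\xi^K\mapsto\lambda_K$. We must show that $\lambda(f_X)=0$ in $R$.

\emph{Step 1: translation invariance.} For a diagonal matrix $\Xi=\operatorname{diag}(\xi_k)$, put $\Phi(X,\Xi)=X(1+\Xi X)^{-1}$. For any strictly upper triangular $X$ we have $\det(1+\Xi X)=1$. Taking a Schur complement, and then expanding along the identity matrix, gives
\begin{equation}\label{gen}
[A|C]_{\Phi(X,\Xi)}=\det\begin{pmatrix}X_{A,C}&X_{A,\bullet}\\ \Xi X_{\bullet,C}&1+\Xi X\end{pmatrix}=\sum_{K\subset\Omega}\xi^K[AK|CK]_X.
\end{equation}
A direct computation gives $\Phi(X,\Xi'+\Xi)=\Phi(\Phi(X,\Xi'),\Xi)$. Since $X^2=0$, we have $\Phi(X,t\cdot1)=X$. Hence \eqref{gen} is translation invariant, and so is its homogeneous component $f_X$.

\emph{Step 2: a degree bound.} Write $A_{\le a}$ for $A\cap(0,a]$. We claim that
\begin{equation}\label{degree}
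\deg_{a,b}f_X\le r_\pi(a,b)+|A_{\le a}|-|C_{\le b}|.
\end{equation}
Let $\Pi$ be the coordinate projection onto $(0,a]$. We have $X\Pi X\Pi=X^2\Pi=0$, so \eqref{square} gives
\[
X':=\Phi(X,t\Pi)=X-tX\Pi X=
\begin{pmatrix}X_{11}&X_{12}+tX_{12}X_{22}&X_{13}-tX_{11}X_{13}\\0&X_{22}&X_{23}\\0&0&X_{33}\end{pmatrix}.
\]
Divide the first block row by $t$ and multiply the first two block columns by $t$. The result is $tH$ plus a matrix over $R[t^{-1}]$, where the only nonzero blocks of $H$ are $H_{12}=X_{12}X_{22}$ and $H_{22}=X_{22}$. As $H$ factors through $X_{22}$, its minors of size greater than $r_\pi(a,b)$ vanish. Every minor of the rescaled matrix therefore has degree at most $r_\pi(a,b)$ in $t$. Equivalently,
\[
\deg_t[I|J]_{X'}\le r_\pi(a,b)+|I_{\le a}|-|J_{\le b}|.
\]
The substitution \eqref{subst} turns \eqref{gen} into $\sum_Kt^{|K\cap(a,b]|}\xi^K[AK|CK]_{X'}$, and each term obeys the bound in \eqref{degree}. Taking the component of degree $s$ for the grading of $R$ proves the claim.

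\emph{Step 3: conclusion.} Expand $f_X=\sum\gamma_\kappa f_\kappa$ as in Lemma~\ref{cups}, and suppose $\gamma_\kappa\ne0$. Let $I$ consist of $A$ and the right ends of $\kappa$, and let $J$ consist of $C$ and the left ends. Lemma~\ref{cups} and \eqref{degree} give
\[
|J_{\le b}|-|I_{\le a}|\le r_\pi(a,b)\qquad\text{for all }a<b.
\]
Let $X_0=\sum_\nu e_{i_\nu j_\nu}$, where $i_\nu$ and $j_\nu$ list $I$ and $J$ in increasing order. Then $X_0^2=0$ because $I\cap J=\emptyset$, and $\rk X_0\sw ab=\max(0,|J_{\le b}|-|I_{\le a}|)$. Thus $X_0$ is in the zero set of $J_\pi$, which is $Y_\pi$ by \cite{Me}.

Put $u=1+\sum_{(k,l)\in\kappa}e_{kl}\in B$ and $X_1=uX_0u^{-1}\in Y_\pi$. Writing $e_A$ and $e_C^*$ for the wedge products of the basis vectors indexed by $A$ and $C$, we have
\[
{\textstyle\bigwedge^s}X_1=\pm\Big(e_A\wedge\bigwedge_{(k,l)\in\kappa}(e_k+e_l)\Big)\otimes\Big(e_C^*\wedge\bigwedge_{(k,l)\in\kappa}(e_k^*-e_l^*)\Big).
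\]
Hence $f_{X_1}=\pm f_\kappa$. Since $\lambda$ vanishes on $Y_\pi$, we get $\lambda(f_\kappa)=0$. This holds whenever $\gamma_\kappa\neq0$, so $\lambda(f_X)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainPrime}]
Let $V(J_\pi)^\circ$ be the open subscheme of $V(J_\pi)=\operatorname{Spec}R$ on which $\rk X\ge d$. By \S\ref{orbits}, it is a closed subscheme of $\Orb_d$ containing $Y_\pi\cap\Orb_d$. By Propositions~\ref{local} and~\ref{linear}, the two are equal. So $V(J_\pi)^\circ$ is integral, for every link pattern $\pi$.

We now show that $V(J_\pi)$ is a retract of $V(J_{\widehat\pi})^\circ$ for a larger pattern $\widehat\pi$. The matrix
\[
\widehat X=\begin{pmatrix}X&1\\0&-X\end{pmatrix}
\]
is strictly upper triangular, has square zero, and has an invertible minor of size $N$. Let $\widehat\pi$ be the link pattern, with $N$ arcs, of the orbit of its value at $X=X_\pi$. We claim that $\widehat X$ satisfies the equations $J_{\widehat\pi}$ over $R$.

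This is clear for intervals contained in one half of $(0,2N]$. It is also clear for $(a,N+b]$ with $b\le a\le N$, where the submatrix is block diagonal. For $a<b\le N$, the submatrix $\widehat X\sw a{N+b}$ is, apart from zero rows and columns,
\[
\begin{pmatrix}X_{22}&X_{23}&0&1\\0&X_{33}&0&0\\0&0&-X_{11}&-X_{12}\\0&0&0&-X_{22}\end{pmatrix}.
\]
The Schur complement of the identity block is
\[
\begin{pmatrix}0&X_{33}&0\\X_{12}X_{22}&X_{12}X_{23}&-X_{11}\\0&X_{22}X_{23}&0\end{pmatrix}.
\]
By \eqref{square}, operations with the first block row and the last block column clear the three products. So the submatrix is equivalent over $R$ to $1_{b-a}\oplus X_{11}\oplus X_{33}\oplus0$. Its minors of size greater than $(b-a)+r_\pi(0,a)+r_\pi(b,N)$ vanish, and this number is its rank at $X_\pi$. The claim follows.

Thus $X\mapsto\widehat X$ is a morphism $V(J_\pi)\to V(J_{\widehat\pi})^\circ$. Taking the top-left block gives a left inverse. Hence $R$ embeds in the ring of functions on an integral scheme, and $J_\pi$ is prime.
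\end{proof}

\section{The Conormal Variety in the Covexillary Case}
We return to the notation of the introduction. In this section we identify the equations \eqref{eqs} with those of an open subset of some $Y_\pi$.

\subsection{The graph embedding}
We recall the embedding of \cite{Si2} in the form we need. Fix a chain and put $D_i=E_{q_i}\oplus E_{p_i}\subset E\oplus E$. For $r=(r_i)$, put
\[
U_r=\{x\in\g\mid\rk x\sw{p_i}{q_i}=r_i\ \forall\,i\},\qquad
M'(x,y)=\begin{pmatrix}1\\x\end{pmatrix}y\begin{pmatrix}-x&1\end{pmatrix}.
\]
The matrix $M'$ differs from $M$ only in the signs of some columns.

\begin{lemma}\label{strata}
If $U_r$ is nonempty, it is smooth and irreducible. Its closure is $\{x\mid\rk x\sw{p_i}{q_i}\le r_i\ \forall\,i\}$, and is an open subset of a Grassmannian Schubert variety. Its conormal bundle is
\[
\{(x,y)\in U_r\times\g\mid M'(x,y)D_i\subset D_{i-1}\ \forall\,i\}.
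\]
\end{lemma}
\begin{proof}
Sending $x$ to its graph $\Gamma_x$ embeds $\g$ as an open subset of $Gr(n,2n)$, and
\begin{equation}\label{graph}
\dim(\Gamma_x\cap D_i)=q_i-\rk x\sw{p_i}{q_i}.
\end{equation}
So $U_r$ is the intersection of $\g$ with an orbit of the parabolic subgroup $Q$ stabilizing $D_\bullet$. This gives the first two assertions. An element $\theta\in\operatorname{Lie}Q$ induces the tangent vector $(-x\ \ 1)\,\theta\binom1x$ at $x$, whose pairing with $y$ is $\operatorname{tr}(M'\theta)$. Hence $y$ is conormal exactly when $M'$ lies in the nilradical of $\operatorname{Lie}Q$.
\end{proof}

\subsection{The link pattern of a covexillary partial permutation}
Let $w$ be covexillary with a defining chain. By \eqref{graph}, $a_i=\dim(\Gamma_w\cap D_i)$ and $c_i=\dim D_i/(\Gamma_w\cap D_i)$. Both sequences increase weakly from $0$ to $n$.

Form a word of $3n$ parentheses in $m+1$ blocks. For $i\le m$, block $i$ consists of $c_i-c_{i-1}$ closing parentheses followed by $a_i-a_{i-1}$ opening ones. The last block consists of $n$ closing parentheses. The blocks are delimited by $t_i=p_i+q_i$ for $0\le i\le m$, and $t_{m+1}=3n$. Let $\pi$ be the set of matched pairs.

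\begin{lemma}\label{blocks}
For $j<i\le m$ we have $r_\pi(t_j,t_i)=\rho_{ij}$, and for $j\le m$ we have $r_\pi(t_j,3n)=n-a_j$. The ideal $J_\pi$ is generated by $X^2=0$ and the rank conditions for these intervals.
\end{lemma}
\begin{proof}
For $a\le e\le b$, count the opening parentheses in $(a,e]$ and the closing ones in $(e,b]$. The total is at least $r_\pi(a,b)$. Equality holds when $e$ is the last closing parenthesis unmatched within $(a,b]$, or $e=a$ if there is none. For $(a,b)=(t_j,t_i)$, the total is minimized between the closing and the opening parentheses of some block $h$. This gives \eqref{rho}. When $i=m+1$, the minimum is $n-a_j$, attained at $h=m+1$.

Now let $a<b$, with $t_{h-1}<a<t_h$. If $a+1$ opens an arc contained in $(a,b]$, then so do all of $a+1,\dots,t_h$. In that case $r_\pi(a,b)=r_\pi(t_h,b)+t_h-a$, and the condition for $(a,b]$ follows from the one for $(t_h,b]$ by Laplace expansion. Otherwise no arc contained in $(t_{h-1},b]$ opens in $(t_{h-1},a]$, since $a+1$ would open an arc nested inside it. Then $r_\pi(a,b)=r_\pi(t_{h-1},b)$, and the condition follows from the one for $(t_{h-1},b]$. So we may move $a$ to a block boundary, and by symmetry we may then do the same for $b$.
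\end{proof}

\subsection{The open immersion}
\begin{prop}\label{immersion}
Let $\mathcal Z_w\subset\g\times\g$ be the scheme defined by \eqref{eqs}. Order the standard basis of $E\oplus E\oplus E$ so that $D_i\oplus0$ is spanned by the first $t_i$ vectors. Then
\[
(x,y,g)\mapsto X=\begin{pmatrix}-yx&y&g\\-xyx&xy&xg\\0&0&0\end{pmatrix}
\]
is an open immersion $\mathcal Z_w\times G\hookrightarrow Y_\pi$.
\end{prop}
\begin{proof}
By Theorem~\ref{mainPrime}, $Y_\pi$ is the scheme defined by the equations of Lemma~\ref{blocks}. Consider the open subset on which the block $g$, from the third summand to the first, is invertible. The condition for $(t_m,3n]$ says that the last block row vanishes. The condition for $(0,3n]$ says that $\rk X\le n$. Together they say that
\[
X=\begin{pmatrix}1\\x\\0\end{pmatrix}\begin{pmatrix}y'&y&g\end{pmatrix}
\]
for unique $x,y',y$. The equation $X^2=0$ then becomes $y'=-yx$.

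The conditions for $(t_j,t_i]$ with $i\le m$ now read $\rk M(i,j)\le\rho_{ij}$. Since $g$ is invertible, $X\sw{t_j}{3n}$ is equivalent to $1_{n-q_j}\oplus x\sw{p_j}{q_j}\oplus0$. As $n-a_j=n-q_j+r_j$, the remaining conditions read $\rk x\sw{p_j}{q_j}\le r_j$. All these steps are valid over any $\C$-algebra.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainCov}]
By Proposition~\ref{immersion}, $\mathcal Z_w$ is integral. It lies over $\g_w$, in which $U_r$ is open and dense. So it suffices to show that its points over $U_r$ form the conormal bundle of $U_r$.

Since $\rho_{i,i-1}=0$, these points are conormal by Lemma~\ref{strata}. Conversely, let $(x,y)$ be conormal to $U_r$, and let $j<h\le i$. The matrix $M'$ kills $\Gamma_x$, so $\dim M'D_i-\dim M'D_h\le c_i-c_h$. Also $M'D_h\subset\Gamma_x\cap D_{h-1}$, and the image of this space modulo $D_j$ has dimension $a_{h-1}-a_j$. Hence $\rk M(i,j)\le\rho_{ij}$, and $\mathcal Z_w=N^*\g_w$.

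For $w\in S_n$, the variety $N^*G_w$ is the preimage of $N^*\Fl_w$ under the smooth surjection
\begin{equation}\label{descent}
\{(x,y)\in G\times\g\mid yx\in\n\}\to T^*\Fl,\qquad(x,y)\mapsto(F_\bullet,z)=(xE_\bullet,xy).
\end{equation}
Use the columns of $x$ as a basis adapted to $F_\bullet$. The maps in the theorem then have the matrices $x\sw{p_i}{q_i}$ and $M(i,j)$, and the second assertion follows.
\end{proof}

\begin{example}\label{correction}
Let $w=624351$, with defining chain $(0,0),(2,2),(4,4),(6,6)$ and $r_1=r_2=1$. Then $(a_i)=(0,1,3,6)$ and $(c_i)=(0,3,5,6)$. We have $\rho_{20}=\rho_{31}=1$ and $\rho_{30}=\min\{3,2,3\}=2$. At $x=1$, $y=e_{16}+e_{23}+e_{45}$, all the conditions \eqref{eqs} hold except that $\rk M(3,0)=3$. This point satisfies the bounds of \cite{Si2}, but does not lie in $N^*\g_w$.
\end{example}

\section{Permutations Avoiding $4123$ or $2341$}
\subsection{The dual variety}
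\begin{prop}\label{dual}
Let $w\in S_n$ avoid $4123$. There is a covexillary partial permutation $u$, with the defining chain and the ranks $r_i$ of Theorem~\ref{mainDual}, such that
\[
N^*\g_u=\{(y,x)\mid(x,y)\in N^*\g_w\}.
\]
\end{prop}
\begin{proof}
For this chain, $D_\bullet$ is a complete coordinate flag. It orders the basis of $E\oplus E$ so that, for $c,k\le n$, the vector $e_c$ precedes $e_{n+k}$ exactly when $c\le\max\{w(1),\dots,w(k)\}$. We claim that for $(x,y)\in N^*\g_w$, the matrix
\[
M'(y,x)=\begin{pmatrix}-xy&x\\-yxy&yx\end{pmatrix}
\]
is strictly upper triangular in this order.

The group $B\times B$ acts on this matrix by conjugation and preserves $D_\bullet$. So we may assume that $x=w$ and that $y$ is conormal to $BwB$. This means $wy,yw\in\n$, that is, $y\in L_w$. In particular the diagonal blocks satisfy the claim. So does the block $w$, as $e_{w(k)}$ precedes $e_{n+k}$.

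If the entry $(k,w(l))$ of $ywy$ is nonzero, then there is a $j$ with $k<j<l$ and $w(k)<w(j)<w(l)$. Since $w$ avoids $4123$, we have $w(l)>\max\{w(1),\dots,w(k)\}$. Thus $e_{n+k}$ precedes $e_{w(l)}$, which proves the claim.

By Lemma~\ref{strata}, the variety $\{(y,x)\mid(x,y)\in N^*\g_w\}$ lies in the union of the conormal bundles of the finitely many $U_r$. It is closed and irreducible of dimension $n^2$, so it is the closure of one of them. Its first projection is the closure of $BL_wB$, so $r$ is the sequence of generic ranks on $L_w$. Finally, $\overline{U_r}$ is irreducible and $B\times B$-stable, so it equals some $\g_u$. Lemma~\ref{strata} shows that the chain is defining for $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainDual}]
The assertion on $N^*\g_w$ follows from Proposition~\ref{dual} and Theorem~\ref{mainCov}. Under \eqref{descent} we have $y=x^{-1}z$ and
\[
\begin{pmatrix}xy&x\\yxy&yx\end{pmatrix}=\begin{pmatrix}1&0\\0&x^{-1}\end{pmatrix}\begin{pmatrix}z&1\\z^2&z\end{pmatrix}\begin{pmatrix}1&0\\0&x\end{pmatrix},
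\]
which gives the equations of $N^*\Fl_w$.

If $w$ avoids $2341$, then $w^{-1}$ avoids $4123$. Inversion carries $G_w$ to $G_{w^{-1}}$ and acts on $T^*G$ by $(x,y)\mapsto(x^{-1},-xyx)$. Conormal varieties are conic, so we may drop the sign. After the change of basis by $x$, this map replaces $(E_\bullet,F_\bullet,z)$ by $(F_\bullet,E_\bullet,z)$.
\end{proof}

\begin{rem}
Combining Propositions~\ref{immersion} and~\ref{dual} with \cite{BP}, we see that $N^*\Fl_w$ is normal with rational singularities in all three pattern classes. For a single essential condition, Bogdanova and Lee \cite{BL} recently studied normality by another method.
\end{rem}

\subsection{Characteristic cycles}
\begin{cor}\label{cycles}
If $w$ avoids one of $2341$, $3412$, $4123$, then the IC sheaf of $\Fl_w$ has irreducible characteristic cycle.
\end{cor}
\begin{proof}
It suffices to treat $G_w$. Grassmannian Schubert varieties have irreducible characteristic cycles \cite{BFL}. As observed in \cite{Si2}, the same then holds for covexillary matrix Schubert varieties, by Lemma~\ref{strata}. This covers $3412$.

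Let $w$ avoid $4123$, and take $u$ as in Proposition~\ref{dual}. The Fourier--Sato transform preserves, up to shift, simple $B\times B$-equivariant perverse sheaves on $\g$. It acts on singular supports by interchanging the factors of $T^*\g$, up to sign \cite[\S5.5, \S10.3]{KSc}. The transform of $IC(\g_u)$ therefore has singular support $N^*\g_w$, and hence support $\g_w$. The stabilizer of $w$ in $B\times B$ is connected, so the transform is $IC(\g_w)$. The case of $2341$ follows by inversion.
\end{proof}

\section{The Limits of Rank Conditions}
In this section we show that rank conditions fail for $56781234$ and for $84627351$, and we deduce Theorem~\ref{mainSharp}.

\subsection{An obstruction}
The following argument is modelled on Carlson's example in the theory of module degenerations \cite{Ri}. See also \cite{GS} for the related phenomenon over preprojective algebras.

\begin{lemma}\label{carlson}
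Let $v\in S_n$ preserve a subset $S\subset\{1,\dots,n\}$. Let $z(\lambda,\mu)=z'(\lambda)\oplus z''(\mu)$ be a polynomial family in $\n\cap v\n v^{-1}$, block diagonal with respect to $S$ and its complement. Suppose $(vE_\bullet,z(\lambda,\mu))$ lies in $N^*\Fl_w$ whenever $\lambda=\mu\ne0$, but not for all $(\lambda,\mu)$. Then no family of rank conditions defines $N^*G_w$ as a set.
\end{lemma}
\begin{proof}
Suppose $\rk\Psi\le r$ on $N^*G_w$. At $(x,y)=(v,v^{-1}z(\lambda,\mu))$, the matrices $x^{\pm1}$, $y$ and all diagonal matrices are block diagonal. So $\Psi$ splits as $\Psi'(\lambda)\oplus\Psi''(\mu)$. For general $\nu$, both $\Psi'(\nu)$ and $\Psi''(\nu)$ attain their maximal rank. Hence
\[
\rk\Psi'(\lambda)+\rk\Psi''(\mu)\le\rk\Psi'(\nu)+\rk\Psi''(\nu)\le r
\]
for all $\lambda,\mu$. Thus every rank condition valid on $N^*G_w$ holds on the whole family.
\end{proof}

We check the hypotheses on a transverse slice. Write $i\prec j$ if $i<j$ and $v^{-1}(i)<v^{-1}(j)$. Consider the affine space of matrices $g=1+\sum_{i\prec j}g_{ji}e_{ji}$, and for $v\le w$ let $Z$ be the locus where $gvE_\bullet\in\Fl_w$. By \cite[Lemma A.4]{KL}, an open neighbourhood of $vE_\bullet$ in $\Fl$ is the product of the Schubert cell of $v$ with this affine space, and it meets $\Fl_w$ in the product of the cell with $Z$. So $Z$ is irreducible, and the fibre of $N^*\Fl_w$ over $vE_\bullet$ is the fibre $Z^\vee$ of $N^*Z$ over the origin. Here $z_{ij}$ is dual to $g_{ji}$.

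If $Z$ is a cone, then $N^*Z$ is stable under scaling either factor. In that case $Z^\vee$ is the closure of the union of the conormal spaces over any dense open set of smooth points.

\subsection{The permutation $56781234$}
This is one of the hexagon permutations, whose intersection cohomology was studied by Braden and Williamson \cite{Wi}.

\begin{prop}\label{hexagon}
For $w=56781234$, rank conditions do not define $N^*G_w$ as a set.
\end{prop}
\begin{proof}
The essential conditions of $\Fl_w$ are $F_i\subset E_{i+4}$ and $E_i\subset F_{i+4}$ for $i=1,2,3$. Take $v=15372648$. The twenty coordinates of the slice are the $g_{j1}$, the $g_{8i}$, and $g_{42},g_{62},g_{43},g_{63},g_{73},g_{65},g_{75}$.

The first three inclusions say that the entries $61,71,81,75,85,83$ of $g$ vanish. The other three say that the entries $42,41,82,61,83,81$ of $g^{-1}$ vanish. In this order, the latter conditions become
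\begin{gather*}
g_{42}=0,\qquad g_{41}=g_{43}g_{31},\qquad g_{82}=g_{86}g_{62},\\
u_2+u_5+ab=0,\qquad u_4+u_7+bc=0,\qquad cu_2=au_7,
\end{gather*}
where $a=g_{31}$, $b=g_{63}$, $c=g_{86}$ and
\[
u_2=g_{62}g_{21},\quad u_5=g_{65}g_{51},\quad u_4=g_{84}g_{43},\quad u_7=g_{87}g_{73}.
\]
Replace the coordinates $g_{41}$ and $g_{82}$ by $g_{41}-g_{43}g_{31}$ and $g_{82}-g_{86}g_{62}$. This does not change their differentials at the origin, and it makes $Z$ a cone.

The open subset $acu_2u_5\ne0$ of $Z$ is a torus, with coordinates $a,c,u_2,u_5$ and one factor of each $u_k$. It has an \'etale cover by the torus with coordinates $h_1,\dots,h_4,t_2,t_4,t_5,t_7$, defined as follows. We put
\[
a=h_1^2,\qquad c=h_2^2,\qquad b=-h_3^2-h_4^2,
\]
and take the two factors of $u_k$ to be $\theta_kt_k$ and $\theta_kt_k^{-1}$, where
\[
(\theta_2,\theta_5,\theta_7,\theta_4)=(h_1h_3,\,h_1h_4,\,h_2h_3,\,h_2h_4).
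\]
Let $z_k',z_k''$ be the entries of $z$ dual to the two factors of $u_k$. The linear form $z$ pulls back to
\[
z_{13}h_1^2+z_{68}h_2^2-z_{36}(h_3^2+h_4^2)+\sum_k\theta_k(z_k't_k+z_k''t_k^{-1}).
\]
It is conormal exactly at the critical points of this function. These are the points at which $z_k't_k$ and $z_k''t_k^{-1}$ have a common value $s_k$ for each $k$, and $(h_1,\dots,h_4)$ lies in the kernel of
\[
H=\begin{pmatrix}z_{13}&0&s_2&s_5\\0&z_{68}&s_7&s_4\\s_2&s_7&-z_{36}&0\\s_5&s_4&0&-z_{36}\end{pmatrix}.
\]
The existence of square roots $s_k$ of $z_k'z_k''$ with $\det H=0$ is a closed condition on $z$. It therefore holds on all of $Z^\vee$.

Now take $S=\{1,2,5,6\}$ and
\[
z(\lambda,\mu)=(e_{12}+\lambda e_{26}+e_{15}+e_{56})+(e_{34}+e_{48}+e_{37}+\mu e_{78}).
\]
Here $\det H=(s_2s_4-s_5s_7)^2$, with $s_2^2=\lambda$, $s_7^2=\mu$ and $s_4^2=s_5^2=1$. So $z(\lambda,\mu)\notin Z^\vee$ when $\lambda\ne\mu$. When $\lambda=\mu\neq0$, we obtain a critical point from $s_2=s_7=\sqrt\lambda$, $s_4=s_5=1$ and $h=(1,-1,1,-\sqrt\lambda)$. Lemma~\ref{carlson} applies.
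\end{proof}

\subsection{The permutation $84627351$}
\begin{prop}\label{KS}
For $w=84627351$, rank conditions do not define $N^*G_w$ as a set.
\end{prop}
\begin{proof}
The essential conditions of $\Fl_w$ say that $F_2\cap E_4$ and $F_4\cap E_2$ are nonzero, that $F_4\cap E_6$ and $F_6\cap E_4$ have dimension at least $3$, and that $\dim F_4\cap E_4\ge2$. Take $v=43218765$. The slice coordinates form the $4\times4$ matrix $Y=g\sw44$. The first four conditions say that the right, left, bottom and top halves of $Y$ each have rank at most one. The last says that $\rk Y\le2$, and follows from these.

Thus $Z$ is a cone, stable under the group $GL_2^4$ acting on the $2\times2$ blocks $Y_{ij}$. Where all four blocks are nonzero, $Z$ is a $(\C^*)^4$-bundle over $(\mathbb P^1)^4$, and so is smooth. Take $S=\{1,4,5,8\}$ and
\[
z(\lambda,\mu)=(e_{15}+e_{18}+e_{45}+\lambda e_{48})+(e_{26}+e_{27}+e_{36}+\mu e_{37}).
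\]
For $\lambda\ne0$, the tangent space of $Z$ at $\lambda(e_{52}-e_{53}-e_{82})+e_{83}$ is spanned by
\[
e_{52},\ e_{53},\ e_{82},\ e_{83},\quad e_{62}-e_{63},\quad e_{73}-\lambda e_{72},\quad e_{51}-e_{81},\quad e_{84}-\lambda e_{54}.
\]
It is annihilated by $z(\lambda,\lambda)$, which therefore lies in $Z^\vee$.

Using $GL_2^4$, we can make three blocks of a general covector the identity and diagonalize the fourth. So a general covector is equivalent to some $z(\lambda,\mu)$. If all of these were in $Z^\vee$, then $N^*Z$ would contain the whole cotangent space at the origin. This is impossible, since both are irreducible of dimension $16$ and $Z\neq\{0\}$. Lemma~\ref{carlson} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainSharp}]
Assume (a). A permutation avoiding $\sigma$ then avoids one of the three patterns. Submatrices can be extracted with diagonal idempotents, so the equations found for $N^*G_w$ in the proofs of Theorems~\ref{mainCov} and~\ref{mainDual} are rank conditions. This gives (b), and hence (c). Corollary~\ref{cycles} gives (d).

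Assume that (a) fails. We claim that $56781234$ or $84627351$ avoids $\sigma$. A pattern of $56781234$ consists of an increasing run followed by a smaller increasing run, either of which may be empty. If it is contained in none of $2341$, $3412$, $4123$, then it contains $1234$, $34512$ or $45123$. The only increasing triples in $84627351$ are $467$ and $235$. Neither is followed by a smaller increasing pair or preceded by a larger one. So $84627351$ avoids $1234$, $34512$ and $45123$, which proves the claim. Propositions~\ref{hexagon} and~\ref{KS} now show that (c) fails.

Finally, both permutations have reducible characteristic cycle, so (d) fails as well. For $84627351$, put $(A_1,\dots,A_4)=(\operatorname{adj}Y_{11},Y_{12},\operatorname{adj}Y_{22},Y_{21})$. The slice becomes
\[
\{\rk A_i\le1,\ A_iA_{i+1}=0\ \ (i\in\mathbb Z/4)\},
\]
which is the singularity with reducible characteristic cycle found by Kashiwara and Saito \cite{KSa}. The hexagon permutation $56781234$ is among the $38$ exceptional elements of $S_8$ in \cite[\S5.2]{Wi}. All of these have reducible characteristic cycle by the computer-assisted result of Vilonen and Williamson \cite[\S4.2]{VW}.
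\end{proof}

\end{document}
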